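\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\snd}{snd}

\title{A short proof of the approximation threshold\\ for the permanent of PSD matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Ebrahimnejad, Nagda and Oveis Gharan on the permanent of an $n\times n$ positive semidefinite matrix. Below, $\gamma$ is Euler's constant and $\eps>0$ is arbitrary.
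\begin{enumerate}
\item We derive their main theorem, the tight NP-hardness of the $2\to q$ ``norm'' for $q<2$, from the basic PCP theorem and the central limit theorem. Hardness of $e^{-(\gamma-\eps)n}$-approximation for the permanent follows. An elementary inequality for tensor powers of a subspace replaces parallel repetition, Smooth Label Cover and its decoding, and no Berry--Esseen estimate is needed.
\item We obtain their algorithmic theorem, with the optimal factor $e^{-(\gamma+\eps)n}$ of Anari and Ebrahimnejad, from one Gaussian identity and a scaling loop in rational arithmetic. No convex program has to be solved.
\end{enumerate}
\end{abstract}

\section{Introduction}

The permanent of $A\in\C^{n\times n}$ is
\[
\per(A)=\sum_{\pi\in S_n}\prod_{i=1}^n A_{i,\pi(i)}.
\]
It is nonnegative when $A$ is Hermitian positive semidefinite (PSD), so one can ask for a multiplicative estimate. For $\kappa\le 1$, a $\kappa$-approximation of a quantity $v$ is a number $Q$ with $\kappa Q\le v\le Q$. All input matrices are rational, meaning that their entries have rational real and imaginary parts.

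Anari, Gurvits, Oveis Gharan and Saberi \cite{AGOS17} gave an $e^{-(\gamma+1)n}$-approximation for PSD permanents, and Meiburg \cite{Mei23} showed that constant factors are NP-hard to achieve. Ebrahimnejad, Nagda and Oveis Gharan \cite{ENO24} improved the algorithm to $e^{-(\gamma+0.9999)n}$ and proved that $e^{-(\gamma-\eps)n}$ is NP-hard. Recently Anari and Ebrahimnejad \cite{AE26} closed the gap from the algorithmic side. The threshold is thus given by the following two theorems.

\begin{theorem}[Algorithmic Result; \cite{ENO24} for $\eps=0.9999$, \cite{AE26} in general]\label{thm:alg}
For every $\eps>0$, an $e^{-(\gamma+\eps)n}$-approximation of the permanent of a PSD matrix $A\in\C^{n\times n}$ can be computed in deterministic polynomial time.
\end{theorem}

\begin{theorem}[Hardness Result; \cite{ENO24}]\label{thm:per}
For every $0<\eps<\gamma$, computing an $e^{-(\gamma-\eps)n}$-approximation of the permanent of a PSD matrix $A\in\C^{n\times n}$ is NP-hard.
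\end{theorem}

Theorem~\ref{thm:per} is a consequence of the main theorem of \cite{ENO24}, which concerns matrix norms. Let $\F\in\{\R,\C\}$. For $y\in\F^N$ put $\|y\|_q=(\E_j|y_j|^q)^{1/q}$, which is read as the geometric mean of the $|y_j|$ when $q=0$. Define
\[
\|P\|_{2\to q}=\max_{\|w\|_2=1}\|Pw\|_q,
\]
and let $\gamma_{\F,q}$ be the $q$-mean of the modulus of a standard Gaussian over $\F$.

\begin{theorem}[Main Theorem; \cite{ENO24}]\label{thm:main}
Let $\F\in\{\R,\C\}$, $q<2$ and $0<\eps<1-\gamma_{\F,q}$. Given a rational orthogonal projection $P\in\F^{N\times N}$, it is NP-hard to tell the following cases apart.
\begin{enumerate}
\item Completeness: $P$ fixes a vector whose entries all have modulus $1$, and $\|P\|_{2\to q}=1$.
\item Soundness: $\|P\|_{2\to q}\le\gamma_{\F,q}+\eps$.
\end{enumerate}
Hence approximating $\|\cdot\|_{2\to q}$ within any constant factor above $\gamma_{\F,q}$ is NP-hard.
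\end{theorem}

The range in \cite{ENO24} is $-1<q<2$; the proof below does not need the lower bound on $q$. The case $q=1$ is due to Bri\"et, Regev and Saket \cite{BRS17}, and the real case with $1\le q<2$ to Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani \cite{BGGLT18}.

Our main contribution is a much shorter proof of Theorem~\ref{thm:main} from weaker tools. We also prove Theorems~\ref{thm:alg} and~\ref{thm:per} in full.

\paragraph{Maximizing Product of Linear Forms.}
Yuan and Parrilo \cite{YP22} studied the maximum of $\prod_{j=1}^N|(Pw)_j|^2$ over $\|w\|_2=1$. This maximum equals $\|P\|_{2\to0}^{2N}$, and $\gamma_{\C,0}^2=e^{-\gamma}$. So, as in \cite{ENO24}, Theorem~\ref{thm:main} makes it NP-hard to approximate within $e^{-(\gamma-\eps)N}$.

\subsection{Technical Contributions}

\subsubsection{Algorithmic results}

The proof of Theorem~\ref{thm:alg} in \cite{AE26} is already short. It uses the Gibbs variational formula and the maximum entropy property of Gaussians to compare $\per(A)$ with a concave program over matrices. That program is then solved by the ellipsoid or an interior-point method, starting from a numerical factorization of $A$.

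We work with the Lagrangian dual of their program, which has one scalar variable per row of $A$. Both bounds on $\per(A)$ then come from one change of Gaussian measure (Lemma~\ref{lem:identity}), and the variables can be adjusted one at a time. The lower bound, by Jensen's inequality, is essentially the one in \cite{AE26}. The upper bound is related to the inequality $\per(I+B)\le\det(I-B)^{-1}$ of \cite{ENO24}, and the loop is in the spirit of matrix scaling \cite{LSW00}. Our running time is polynomial in $1/\eps$, whereas that of \cite{AE26} is polynomial in $\log(1/\eps)$.

\subsubsection{Hardness results}

The proof of Theorem~\ref{thm:main} in \cite{ENO24} has four layers.
\begin{enumerate}
\item The PCP theorem is strengthened by parallel repetition \cite{Raz98} and turned into hardness of Smooth Label Cover \cite{Kho02,GRSW16}.
\item A decoding argument from \cite{BRS17} gives hardness of finding a vector with sparse blocks in a subspace.
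\item Each block is replaced by all signed sums of its entries, and the blocks are analyzed in four classes.
\item A Berry--Esseen inequality is developed for test functions that may be singular at zero.
\end{enumerate}
The outcome of the first two layers is still used as a black box in recent work \cite{Per26}, and we know of no earlier proof of Theorem~\ref{thm:main} that avoids it.

We keep the plan of \cite{GRSW16,BRS17,ENO24}, namely a subspace of block vectors followed by signed sums. The first two layers are replaced by a direct proof of the next statement. Here $\|\cdot\|_{\ell_2}$ is the unnormalized Euclidean norm, and $c$ is a uniformly random block.

\begin{theorem}[Sparse Blocks]\label{thm:block}
For $\F\in\{\R,\C\}$ and $0<\tau<1$ there is an integer $K$ with the following property. Given a rational basis of a subspace $X$ of vectors $x=(x_c)_{c\in\mathcal C}$ with blocks $x_c\in\F^K$, it is NP-hard to tell the following cases apart.
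\begin{enumerate}
\item Completeness: for some $x\in X$, every block $x_c$ is a standard basis vector.
\item Soundness: every $x\in X$ satisfies $\E_c\|x_c\|_\infty^2\le\tau\,\E_c\|x_c\|_{\ell_2}^2$.
\end{enumerate}
\end{theorem}

The soundness condition is a homogeneous quadratic inequality over all blocks, large or small. For this reason the third layer shrinks to a single display. The fourth layer disappears because only a one-sided bound is needed, and the singularity at zero has the favorable sign.

\subsection{Overview of the proof of Theorem~\ref{thm:block}}

A one-in-three satisfiability instance defines a subspace $W$ of vectors with blocks of length three, all having the same sum. If the instance is far from satisfiable, then many blocks have two entries comparable to that sum. We take $X=W^{\otimes t}$, whose blocks are functions on the grid $[3]^t$. Every slice of a vector in $W^{\otimes t}$ lies in $W$. So in each of the $t$ directions, on average, a block has two adjacent entries comparable to its largest entry. Edges of the grid in distinct directions form a forest, so these pairs account for at least $t$ different entries. This gives $\tau=O(1/t)$.

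Tensoring is a familiar way to amplify gaps for codes, lattices and subspaces; see \cite{BGGLT18,Bha26}. The principle that a few heavy labels can be confused in only a few coordinates underlies the work of Feige and Kilian \cite{FK94} and Khot's smoothness \cite{Kho02}. The forest argument comes from the standard proof of Bondy's theorem on induced subsets \cite{Bon72}. What we believe to be new is the inequality \eqref{eq:amplify} that results from combining these ideas.

\subsection{Future Directions}

Our reduction needs a constant gap to start from, since the instance size is exponential in $t$. It would be interesting to know whether Theorem~\ref{thm:block} can be proved without the PCP theorem.

\subsection{Paper Organization}

Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}. Section~\ref{sec:hard}, which is independent of it, proves Theorems~\ref{thm:main}, \ref{thm:block} and~\ref{thm:per}.

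\section{Preliminaries}\label{sec:prelim}

\subsection{Means and Norms}

Let $f_q(s)=s^q/q$ for $q\ne0$ and $f_0(s)=\ln s$, with $f_q(0)=-\infty$ for $q\le0$. Each $f_q$ is strictly increasing on $[0,\infty)$. The $q$-mean of a random variable $Y$ is $\|Y\|_q=f_q^{-1}(\E f_q(|Y|))$, and the $q$-mean of a vector is that of a uniformly random entry. The $q$-mean is homogeneous, and $\|Y\|_q\le\|Y\|_2$ for $q\le2$ by Jensen's inequality.

If $y$ consists of blocks $y_c$ of equal length, then $\|y\|_q$ is the $q$-mean of the numbers $\|y_c\|_q$. Bounding this outer mean by the $2$-mean gives
\begin{equation}\label{eq:blocks}
\|y\|_q^2\le\E_c\|y_c\|_q^2\qquad(q\le2).
\end{equation}

\subsection{Gaussians}

For $M\succ0$ of order $d$, the distribution $\C\N(0,M^{-1})$ has density $\pi^{-d}\det(M)e^{-w^\dagger Mw}$ on $\C^d$. A standard Gaussian $g$ over $\F$ has law $\N(0,1)$ or $\C\N(0,1)$, so $\E|g|^2=1$. We have $\gamma_{\F,q}=\|g\|_q$, which may be zero when $q$ is negative. In the complex case $|g|^2$ is exponential with mean one, and therefore
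\[
\E|g|^{2n}=n!,\qquad \E\ln|g|^2=-\gamma,\qquad \gamma_{\C,0}=e^{-\gamma/2}.
\]

\begin{fact}[Central limit theorem; {\cite[Theorems 27.2 and 29.4]{Bil95}}]\label{fact:clt}
Let each $Y_j$ be a finite sum of independent centered random vectors in $\R^d$ of length at most $\delta_j$. If $\delta_j\to0$ and every $Y_j$ has covariance $\Sigma$, then $Y_j$ converges in distribution to $\N(0,\Sigma)$.
\end{fact}

\subsection{Permanent}

\begin{fact}[Wick's formula; {\cite[Section 3.1.4]{Bar16}}]\label{fact:wick}
If $V\in\C^{n\times d}$ and $g\sim\C\N(0,I_d)$, then $\per(VV^\dagger)=\E\prod_{i=1}^n|(Vg)_i|^2$.
\end{fact}

\subsection{The PCP Theorem}

\begin{fact}[\cite{AS98,ALMSS98}]\label{fact:pcp}
There is $\eta_0>0$ such that it is NP-hard to distinguish satisfiable 3CNF formulas from those in which every assignment violates at least an $\eta_0$ fraction of the clauses.
\end{fact}

A \emph{one-in-three system} is a list of triples, each entry of which is a Boolean variable or the constant $0$. A triple is satisfied when exactly one of its entries equals $1$. The textbook reduction to this problem preserves the gap.

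\begin{lemma}\label{lem:onein3}
There is $0<\eta\le1$ such that it is NP-hard to distinguish satisfiable one-in-three systems from those in which every assignment violates at least an $\eta$ fraction of the triples.
\end{lemma}

\begin{proof}
Use one variable for each literal. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the six triples
\[
(\bar\ell_1,p_1,p_2),\quad(\ell_2,p_2,p_3),\quad(\bar\ell_3,p_3,p_4),\quad(\ell_j,\bar\ell_j,0)\ \ (j=1,2,3),
\]
where $p_1,\dots,p_4$ are new variables. If the clause is true, set $p_2=\ell_1\wedge\bar\ell_2$ and $p_3=\bar\ell_1\wedge\bar\ell_2$. This satisfies the second triple and puts at most one $1$ in each of the first and third, which $p_1$ and $p_4$ then complete.

Conversely, read an assignment of the formula from the variables of the positive literals. If the last three triples hold, the literals of the clause and their negations have the intended values. If the clause is false, the first and third triples then force $p_2=p_3=0$, violating the second. So each false clause costs a triple, and $\eta=\eta_0/6$ works.
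\end{proof}

\section{Algorithm}\label{sec:alg}

If some $A_{ii}=0$, then row $i$ vanishes and $\per(A)=0$. So assume that all $A_{ii}>0$. For the analysis only, write $A=VV^\dagger$, where $V\in\C^{n\times n}$ has rows $v_1^\dagger,\dots,v_n^\dagger$. Call $\lambda\in\R_{>0}^n$ \emph{feasible} if
\[
M:=I-\sum_i\lambda_iv_iv_i^\dagger\succ0,
\]
and in that case define
\[
\Psi=\det(M)\prod_i\lambda_i,\qquad \rho_i=\lambda_i\,v_i^\dagger M^{-1}v_i .
\]
These are computable from $A$ itself. With $\Lambda=\operatorname{diag}(\lambda)$, we have $\det M=\det(I-\Lambda A)$ and $VM^{-1}V^\dagger=A(I-\Lambda A)^{-1}$.

\begin{lemma}\label{lem:identity}
For every feasible $\lambda$,
\[
\exp\Big(-\gamma n-\sum_i(\rho_i-1-\ln\rho_i)\Big)\le e^n\,\Psi\per(A)\le1.
\]
\end{lemma}

\begin{lemma}\label{lem:scaling}
Let $\alpha\le1/6$ be the reciprocal of a positive integer. A feasible rational $\lambda$ with $|\rho_i-1|\le3\alpha$ for all $i$ can be found in time polynomial in the size of $A$ and $1/\alpha$.
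\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume that $1/\eps$ is a positive integer. Apply Lemma~\ref{lem:scaling} with $\alpha=\eps/6$. Since $\ln\rho\ge1-1/\rho$ and $\rho_i\ge1/2$, we get $\rho_i-1-\ln\rho_i\le(\rho_i-1)^2/\rho_i\le\eps/2$. By Lemma~\ref{lem:identity}, $e^{-n}/\Psi$ is an $e^{-(\gamma+\eps/2)n}$-approximation of $\per(A)$. Output $b^{-n}/\Psi$ for a fixed rational $b\in[e^{1-\eps/2},e]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:identity}}

Put $T_i=\lambda_i|v_i^\dagger w|^2$, so that $w^\dagger w=w^\dagger Mw+\sum_iT_i$. Substituting this into the Gaussian density in Fact~\ref{fact:wick} gives
\[
e^n\,\Psi\per(A)=\E_{w\sim\C\N(0,M^{-1})}\prod_iT_i\,e^{1-T_i}.
\]
Each factor is at most $1$, which proves the upper bound. Under this measure $T_i$ is exponential with mean $\rho_i$, so $\E\ln(T_ie^{1-T_i})=\ln\rho_i-\gamma+1-\rho_i$. Jensen's inequality now proves the lower bound.\qed

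\subsection{Proof of Lemma~\ref{lem:scaling}}

Start with $\lambda_i=1/(2nA_{ii})$. While some $i$ has $|\rho_i-1|>3\alpha$, multiply that $\lambda_i$ by $1+h$, where $h=\alpha$ if $\rho_i<1$ and $h=-\alpha$ otherwise.

Initially $I-M$ is PSD with trace $1/2$. So $\lambda$ is feasible, $\det M\ge1/2$, and $\Psi\prod_iA_{ii}\ge\frac12(2n)^{-n}$. A step replaces $M$ by $M'=M-h\lambda_iv_iv_i^\dagger$. The eigenvalues of $M^{-1/2}M'M^{-1/2}$ are $1,\dots,1$ and $1-h\rho_i>0$. Hence $\lambda$ stays feasible, and $\Psi$ is multiplied by
\[
(1+h)(1-h\rho_i)=1+\alpha|\rho_i-1|-\alpha^2\rho_i\ge1+(\alpha-\alpha^2)|\rho_i-1|-\alpha^2\ge1+\alpha^2 .
\]
Feasibility implies $\det M\le1$ and $\lambda_iA_{ii}<1$, so $\Psi\prod_iA_{ii}\le1$ throughout. The loop therefore stops after $O(\alpha^{-2}n\ln(2n))$ steps. Each step multiplies one $\lambda_i$ by $1\pm\alpha$, so all numbers keep polynomial bit length.\qed

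\section{Hardness of Approximation}\label{sec:hard}

Let $\Omega=\{\pm1\}$ if $\F=\R$ and $\Omega=\{\pm1,\pm\sqrt{-1}\}$ if $\F=\C$. As in \cite{BRS17,ENO24}, map $z\in\F^K$ to the vector of its signed sums,
\[
Hz=\Big(\sum_{a=1}^K\sigma_az_a\Big)_{\sigma\in\Omega^K}.
\]
Then $\|Hz\|_2=\|z\|_{\ell_2}$, and $H$ sends each standard basis vector to a vector with entries in $\Omega$.

\begin{lemma}\label{lem:gadget}
For $q<2$ and $\beta>\gamma_{\F,q}$ there is $\delta>0$ such that, for all $K$ and all $z\in\F^K$,
\[
\|Hz\|_q^2\le\beta^2\|z\|_{\ell_2}^2+\delta^{-2}\|z\|_\infty^2 .
\]
\end{lemma}

We first deduce the main theorem, and then prove Theorem~\ref{thm:block} and Lemma~\ref{lem:gadget}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta$ from Lemma~\ref{lem:gadget} with $\beta=\gamma_{\F,q}+\eps/2$, decreasing it if necessary so that $\delta\le1$. Take $X$ from Theorem~\ref{thm:block} with $\tau=\delta^2\eps^2/4$. Let $P$ be the orthogonal projection onto
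\[
U=\{(Hx_c)_{c\in\mathcal C}:x\in X\}.
\]
Since $K$ is a constant, a rational basis of $U$, and hence $P$, can be computed in polynomial time. We always have $\|Pw\|_q\le\|Pw\|_2\le\|w\|_2$.

In the completeness case $U$ contains a vector with entries in $\Omega$. It is fixed by $P$, so $\|P\|_{2\to q}=1$. In the soundness case every $y=(Hx_c)_c\in U$ satisfies, by \eqref{eq:blocks} and Lemma~\ref{lem:gadget},
\[
\|y\|_q^2\le\E_c\|Hx_c\|_q^2\le\beta^2\E_c\|x_c\|_{\ell_2}^2+\delta^{-2}\E_c\|x_c\|_\infty^2\le\Big(\beta^2+\frac{\eps^2}{4}\Big)\|y\|_2^2 .
\]
Taking $y=Pw$ gives $\|P\|_{2\to q}\le\beta+\eps/2=\gamma_{\F,q}+\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:block}}

We reduce from Lemma~\ref{lem:onein3}. Given a system of $m$ triples, consider arrays $u=(u_c(a))_{c\in[m],a\in[3]}$ over $\F$, with one entry for each position of each triple. Let $W$ be the subspace of arrays such that
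\begin{itemize}
\item positions holding the same variable have the same value, and positions holding $0$ have value $0$;
\item the sum $u_c(1)+u_c(2)+u_c(3)$ does not depend on $c$. We denote it by $s(u)$.
\end{itemize}
Set $t=\lceil25/(\eta\tau)\rceil$ and $X=W^{\otimes t}$. Thus $X$ is spanned by the arrays
\[
x_c(a)=\prod_{i=1}^tu^{(i)}_{c_i}(a_i)\qquad(c\in[m]^t,\ a\in[3]^t)
\]
with $u^{(1)},\dots,u^{(t)}\in W$, and its blocks have length $K=3^t$. Gaussian elimination gives a rational basis of $W$, whose tensor products form a basis of $X$. This takes polynomial time because $t$ is a constant.

\subsubsection{Completeness}

A satisfying assignment gives $u\in W$ in which every block is a standard basis vector. The same is then true of $u^{\otimes t}\in X$.

\subsubsection{Soundness}

Suppose that every assignment violates at least an $\eta$ fraction of the triples. We show that
\begin{equation}\label{eq:amplify}
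\E_c\|x_c\|_\infty^2\le\frac{25}{\eta t}\,\E_c\|x_c\|_{\ell_2}^2\qquad\text{for all }x\in W^{\otimes t}.
\end{equation}
For $z\in\F^3$, let $\snd(z)$ be the second largest of $|z_1|,|z_2|,|z_3|$, counted with multiplicity.

\begin{claim}\label{claim:base}
Every $u\in W$ satisfies $|s(u)|^2\le\frac9\eta\,\E_{c\in[m]}\snd(u_c)^2$.
\end{claim}

\begin{proof}
Assume $s(u)\ne0$. Assign $1$ to exactly those variables whose value in $u$ has modulus at least $|s(u)|/3$. Since each block sums to $s(u)$, every triple receives at least one $1$. A violated triple $c$ therefore receives at least two, so $\snd(u_c)\ge|s(u)|/3$. This happens for at least an $\eta$ fraction of the triples.
\end{proof}

A \emph{line in direction $i$} is a set of three points of $[3]^t$ that differ only in coordinate $i$. For $z\in\F^{[3]^t}$, let $\mu_i(z)$ be the maximum of $\snd(z|_L)$ over the lines $L$ in direction $i$.

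\begin{claim}\label{claim:forest}
Every $z\in\F^{[3]^t}$ satisfies $\sum_{i=1}^t\mu_i(z)^2\le\|z\|_{\ell_2}^2$.
\end{claim}

\begin{proof}
For each $i$, join by an edge two points that differ only in coordinate $i$ and at which $|z|\ge\mu_i(z)$. These $t$ edges form a forest, since along a cycle some coordinate would change exactly once. Root each tree and charge each edge to its endpoint farther from the root. No point is charged twice, and the point $a$ charged for direction $i$ has $|z(a)|\ge\mu_i(z)$.
\end{proof}

Now let $x\in W^{\otimes t}$. Fix a direction $i$ and all $c_j$ with $j\ne i$, and let $c_i\in[m]$ be random. A line $L$ in direction $i$ fixes all $a_j$ with $j\neq i$, and so defines an array $u^L$ with blocks $u^L_{c_i}=x_c|_L$. This array lies in $W$: that is clear when $x$ is a product, and follows in general by linearity. Put
\[
S=\max_L|s(u^L)|,
\]
which does not depend on $c_i$. Applying Claim~\ref{claim:base} to a maximizing line gives
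\[
S^2\le\frac9\eta\,\E_{c_i}\mu_i(x_c)^2 .
\]
Next, for any $c_i$, consider the line in direction $i$ through an entry of $x_c$ of largest modulus. Its sum has modulus at most $S$, and its other two entries have modulus at most $\mu_i(x_c)$. Hence
\[
\|x_c\|_\infty\le S+2\mu_i(x_c).
\]
By the triangle inequality in $L_2$, the last two displays imply
\[
\E_{c_i}\|x_c\|_\infty^2\le\Big(\frac3{\sqrt\eta}+2\Big)^2\E_{c_i}\mu_i(x_c)^2\le\frac{25}\eta\,\E_{c_i}\mu_i(x_c)^2 .
\]
Average over the remaining coordinates of $c$, sum over $i$, and apply Claim~\ref{claim:forest} to each block. This proves \eqref{eq:amplify}, and $25/(\eta t)\le\tau$ by the choice of $t$.\qed

\subsection{Proof of Lemma~\ref{lem:gadget}}

It suffices to find $\delta$ such that $\|Hz\|_q\le\beta\|z\|_{\ell_2}$ whenever $\|z\|_\infty\le\delta\|z\|_{\ell_2}$. Indeed, for all other $z$ we have $\|Hz\|_q\le\|z\|_{\ell_2}<\|z\|_\infty/\delta$.

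If there is no such $\delta$, then there are vectors $z^{(j)}$ with $\|z^{(j)}\|_{\ell_2}=1$, $\|z^{(j)}\|_\infty\to0$ and $\|Hz^{(j)}\|_q>\beta$. Let $Y_j$ be a uniformly random entry of $Hz^{(j)}$. It is a sum of independent centered terms of modulus at most $\|z^{(j)}\|_\infty$. It has $\E|Y_j|^2=1$, and also $\E Y_j^2=0$ when $\F=\C$. Thus $Y_j$ has the same real covariance as a standard Gaussian $g$ over $\F$, and converges to $g$ in distribution by Fact~\ref{fact:clt}.

The function $\phi(y)=|y|^2-f_q(|y|)$ is continuous with values in $(-\infty,+\infty]$, and it is bounded below because $q<2$. Applying weak convergence to the bounded continuous function $\min(\phi,R)$ and letting $R\to\infty$ gives $\liminf_j\E\phi(Y_j)\ge\E\phi(g)$. The second moments cancel, leaving
\[
\limsup_j\E f_q(|Y_j|)\le\E f_q(|g|)=f_q(\gamma_{\F,q})<f_q(\beta).
\]
This contradicts $\|Y_j\|_q>\beta$.\qed

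\subsection{Proof of Theorem~\ref{thm:per}}

Following \cite{ENO24}, we repeat each row of the matrix many times. Let $\theta=e^{-\gamma/2+\eps/4}$, so that $\gamma_{\C,0}<\theta<1$. Let $P\in\C^{N\times N}$ be an instance of Theorem~\ref{thm:main} with $q=0$ and soundness bound $\theta$. Choose a constant $k$ with $e(k+1)<e^{\eps k/2}$. Let $V$ consist of $k$ stacked copies of $P$, and put $A=VV^\dagger$, a rational PSD matrix of order $n=kN$. By Fact~\ref{fact:wick},
\[
\per(A)=\E_{g\sim\C\N(0,I_N)}|p(g)|^2,\qquad\text{where }p(w)=\prod_{j=1}^N(Pw)_j^k .
\]
The polynomial $p$ is homogeneous of degree $n$, and $|p(w)|=\|Pw\|_0^n$.

In the completeness case, let $y=Py$ have entries of modulus $1$. Expand $p$ in coordinates with respect to an $\ell_2$-orthonormal basis whose first vector is $y/\sqrt N$. The coordinates $g_1,\dots,g_N$ of $g$ are again independent standard Gaussians, so distinct monomials in them are orthogonal. The coefficient of $g_1^n$ is $p(y/\sqrt N)$, which has modulus $N^{-n/2}$. Hence
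\[
\per(A)\ge\frac{n!}{N^n}.
\]

In the soundness case, $|p(g)|^2\le\theta^{2n}N^{-n}\|g\|_{\ell_2}^{2n}$. The variable $\|g\|_{\ell_2}^2$ has the Gamma distribution with shape $N$, so its $n$th moment is
\[
n!\binom{N+n-1}{n}\le n!\binom{N+n}{N}\le n!\,(e(k+1))^N<n!\,e^{\eps n/2}.
\]
Therefore
\[
\per(A)<e^{-(\gamma-\eps)n}\,\frac{n!}{N^n}.
\]
An $e^{-(\gamma-\eps)n}$-approximation of $\per(A)$ is thus at least $n!/N^n$ in the first case and less than $n!/N^n$ in the second.\qed

\end{document}
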